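\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmC}{Theorem (Corre \cite{Corre}, Theorem 1.5)}
\newtheorem*{thmW}{Theorem (Chover, Ney and Wainger \cite{CNW})}
\newtheorem*{thmD}{Theorem (Deny \cite{Deny})}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\title{Particles absorbed in a BBM on the extinction event:\\ local asymptotics at and beyond the threshold drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q_n(x)$ be the probability that a branching Brownian motion with drift $\mu$, killed at $-x$, dies out with exactly $n$ absorbed particles. Among the drifts that allow survival, Corre found a threshold $\mu_c$ below which $q_n(x)$ is equivalent to a multiple of $R^{-n}n^{-3/2}$. For $\mu\geq\mu_c$, equivalents were known only for weighted tail sums and special offspring laws. We give local asymptotics in all three regimes, under necessary and sufficient conditions on the offspring law $(p_n)$. The $n^{-3/2}$ law holds exactly when $\mu\leq\mu_c$ and the offspring generating function $G$ is finite at $R$. When $\mu=\mu_c$ and $G(R)=\infty$, we determine all laws for which $R^nq_n(x)$ is regularly varying and compute its equivalent. In particular, $G(s)\sim C_0(R-s)^{-\alpha}$ suffices for $\alpha\leq1/3$, and this bound is sharp. When $\mu>\mu_c$, $q_n(x)$ is equivalent to a multiple of $p_n/n^2$ for every $x$ if and only if $p_nR^n/n$ is subexponential.
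\end{abstract}

\section{Introduction and main results}

A particle placed at the origin follows a Brownian motion with drift $\mu\in\mathbb{R}$. At rate $\beta>0$ it is replaced by $L\in\{0,2,3,\dots\}$ children, which repeat this behaviour independently from their birthplace. Write $p_k=\mathbb{P}(L=k)$ and $G(s)=\sum p_ks^k$. Let $R_G$ be the radius of convergence of $G$, let $q$ be its smallest non-negative fixed point, and let $\delta$ be the largest integer such that $L-1\in\delta\mathbb{Z}$ almost surely.

Particles are killed on hitting $-x$, where $x>0$. Let $Z_x$ be the number of particles killed in this way and $\zeta_x$ the extinction time. Our only standing assumption is that survival is possible:
\[
1<\mathbb{E}L\leq\infty,\qquad \mu>-\mu_0,\qquad\text{where }\mu_0=\sqrt{2\beta(\mathbb{E}L-1)}\in(0,\infty].
\]
We study
\[
q_k(x)=\mathbb{P}(Z_x=k,\ \zeta_x<\infty),\qquad f_x(s)=\sum_{k\geq0}q_k(x)s^k .
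\]
These probabilities vanish unless $k\equiv1\pmod\delta$, so \emph{throughout the paper $N$ stands for $\delta n+1$}.

Maillard \cite{Maillard} described the law of $Z_x$ for $\mu\leq-\mu_0$. Berestycki, Brunet, Harris and Mi\l o\'s \cite{BBHM} treated binary branching with $\mu\geq\mu_0$, without restricting to extinction. The present problem was introduced by Corre \cite{Corre}, from whom we take the following facts (Theorems 1.2--1.4 and Propositions 2.5, 2.6 and 3.9 there).

The radius of convergence $R$ of $f_x$ is finite and does not depend on $x$. The extinction probability $Q(x)=f_x(1)$ extends to an interval $(x_0,\infty)$, with $-\infty<x_0\leq0$, as a solution of
\begin{equation}\label{kpp}
\tfrac12Q''+\mu Q'+\beta(G(Q)-Q)=0,\qquad Q'<0,\quad Q(x_0)=R,\quad Q(\infty)=q .
\end{equation}
Values at $x_0$ are right limits. Moreover,
\begin{equation}\label{flow}
f_x(s)=Q(Q^{-1}(s)+x),\qquad q<s\leq R .
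\end{equation}
A threshold $\mu_c$ separates three cases.
\begin{enumerate}
\item If $\mu<\mu_c$, then $R<R_G$ and $Q'(x_0)=0$.
\item If $\mu=\mu_c$, then $R=R_G$ and $Q'(x_0)=0$.
\item If $\mu>\mu_c$, then $R=R_G$ and $Q'(x_0)<0$.
\end{enumerate}
If $R_G=1$, only the third case occurs. If $R_G>1$, then $R>1$ and $\mu_c>-\mu_0$, and $\mu_c$ is finite exactly when $\int_0^{R_G}G<\infty$.

\begin{thmC}
If $\mu<\mu_c$, then for every $x>0$,
\begin{equation}\label{corre}
q_N(x)\sim\frac{\delta\sqrt R\,|Q'(x_0+x)|}{2\sqrt{\pi\beta(G(R)-R)}}\;R^{-N}N^{-3/2}.
\end{equation}
\end{thmC}

The proof continues $f_x$ beyond its disc of convergence, which is impossible in general once $R=R_G$. For $\mu\geq\mu_c$, Propositions 5.2 and 5.4 of \cite{Corre} give equivalents of sums such as $\sum_{k\geq n}q_k(x)R^k$, when $G$ or one of its derivatives behaves like a power at $R$. We know of no earlier equivalent of $q_N(x)$ itself in this range.

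Section 5 of \cite{Corre} predicts that the behaviour \eqref{corre} persists at $\mu_c$ if $G(R)<\infty$. Our first result confirms this without any regularity assumption, and shows that the formula extends no further.

\begin{theorem}\label{T1}
Let $x>0$. The sequence $N^{3/2}R^Nq_N(x)$ has a limit in $(0,\infty)$ if and only if $\mu\leq\mu_c$ and $G(R)<\infty$. In that case \eqref{corre} holds.
\end{theorem}

From now on, put
\[
P_n=p_NR^{\delta n}\quad(n\geq0),\qquad \varpi_n=P_n/n\quad(n\geq1),\qquad\varpi_0=0 .
\]
Regularly varying sequences are understood to be eventually positive. When $\mu=\mu_c$, define
\[
g(t)=G(Re^{-1/t}),\quad I(t)=\int_{Re^{-1/t}}^RG(s)\dd s,\quad
w_n=\frac{g(n)}{n^2I(n)^{5/2}},\quad \sigma_n=\sum_{j=1}^nP_{n-j}w_j .
\]
These quantities depend only on the offspring law.

\begin{theorem}\label{T2}
Let $\mu=\mu_c$, $G(R)=\infty$ and $x>0$. The sequence $R^Nq_N(x)$ is regularly varying if and only if both of the following hold:
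\begin{itemize}
\item[(i)] $g$ is regularly varying, necessarily with an index $\alpha\in[0,1]$;
\item[(ii)] $\sigma$ is regularly varying and $P_n=o(\sigma_n)$.
\end{itemize}
In that case
\begin{equation}\label{crit}
q_N(x)\sim\frac{\delta R^2\,|Q'(x_0+x)|}{4\sqrt\beta\;\Gamma(\frac{3-\alpha}2)}\;\frac{g(N)}{N^3I(N)^{3/2}}\;R^{-N}.
\end{equation}
If (i) holds with $\alpha<1$, then (ii) is equivalent to
\begin{equation}\label{diag}
\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\ \frac1{g(n)w_n}\sum_{1\leq j\leq\eps n}P_{n-j}w_j=0,
\end{equation}
and this is automatic for $\alpha<1/3$. Both (i) and (ii) hold if $P$ is regularly varying.
\end{theorem}

This tells us exactly when Proposition 5.2 of \cite{Corre} has a local version.

\begin{corollary}\label{C3}
Let $\mu=\mu_c$ and $G(s)\sim C_0(R-s)^{-\alpha}$ as $s\uparrow R$, with $C_0>0$. If $0<\alpha\leq1/3$, then
\begin{equation}\label{power}
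q_N(x)\sim\frac{\delta\,|Q'(x_0+x)|}{2\,\Gamma(\frac{1-\alpha}2)}\sqrt{\frac{(1-\alpha)R^{1+\alpha}}{\beta C_0}}\;R^{-N}N^{-(3+\alpha)/2}.
\end{equation}
For each $\alpha\in(1/3,1)$ there is a law satisfying the hypothesis for which the ratio of the left side to the right side is unbounded.
\end{corollary}

A non-negative sequence $y$ is \emph{long-tailed} if it is eventually positive and $y_{n+1}/y_n\to1$. It is \emph{subexponential} if it is also summable and $(y*y)_n\sim2y_n\sum_ky_k$. Summable regularly varying sequences are examples, and so is $e^{-n^\theta}$ for $0<\theta<1$.

\begin{theorem}\label{T4}
Let $\mu>\mu_c$. The following are equivalent:
\begin{itemize}
\item[(a)] $\varpi$ is subexponential;
\item[(b)] $p_N>0$ for large $n$, and $N^2q_N(x)/p_N$ has a finite limit for two different values of $x>0$;
\item[(c)] $NR^Nq_N(x)$ is subexponential for some $x>0$.
\end{itemize}
When they hold, we have for every $x>0$
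\begin{equation}\label{super}
q_N(x)\sim\frac{2\beta R^2\,|Q'(x_0+x)|}{|Q'(x_0)|^3}\;\frac{p_N}{N^2}.
\end{equation}
In particular, $R^Nq_N(x)$ is regularly varying if and only if $P$ is.
\end{theorem}

Theorem \ref{T4} includes the case $R_G=1$, even with $\mathbb{E}L=\infty$. The three theorems together identify all pairs $(G,\mu)$ for which $R^Nq_N(x)$ is regularly varying. For example, if $p_k\sim C_0k^{-\theta}R_G^{-k}$ with $R_G>1$ and $\theta>0$, then $R^Nq_N(x)$ is equivalent to a multiple of the following.
\[
\begin{array}{c|ccc}
&\mu<\mu_c&\mu=\mu_c&\mu>\mu_c\\\hline
\theta>1&N^{-3/2}&N^{-3/2}&N^{-2-\theta}\\
\theta=1&N^{-3/2}&N^{-3/2}(\log N)^{-1/2}&N^{-3}\\
\theta<1&N^{-3/2}&N^{-2+\theta/2}&N^{-2-\theta}
\end{array}
\]
For laws that violate our conditions we do not give a general equivalent. Proposition \ref{dom} does provide an expansion above $\mu_c$ for oscillating laws.

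The proofs stay inside the closed disc of convergence. Like \cite{Maillard,Corre}, we use the generator of the Galton--Watson process $(Z_x)$ of Neveu \cite{Neveu}. From it we extract a renewal sequence. Its step law is not explicit, but its generating function solves a first-order equation that is linear in $G$. Condition \eqref{diag} is modelled on the criterion of Caravenna and Doney \cite{CD} for the strong renewal theorem, and our downward induction on convolution powers follows the scheme of their proof. The value $1/3$ plays the role of the index $1/2$ of Garsia and Lamperti \cite{GL}. The endpoint $\alpha=1$ corresponds to renewals of index zero, studied in \cite{AB}, and needs a separate argument.

Section 2 constructs the renewal sequence and compares it with $q_N(x)$. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T4} in turn. Two technical lemmas are proved in the appendix.

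\section{First results on the generating function}

The letter $K$ denotes a positive constant that may change from line to line. It may depend on $x$, but not on the index of a sequence.

\begin{lemma}\label{gen}
Put $\kappa=\sqrt{\mu^2+2\beta}$ and $\lambda=\kappa+\mu$. Each $q_k$ is $C^1$ on $[0,\infty)$, and
\begin{equation}\label{harnack}
-\lambda q_k(x)\leq q_k'(x)\leq(\kappa\coth(\kappa x)-\mu)\,q_k(x),\qquad x>0 .
\end{equation}
The numbers $a_k=q_k'(0)$ satisfy $a_0\geq0$ and $a_k\geq p_k/(Kk)$ for $k\geq2$. The series $a(s)=\sum a_ks^k$ converges absolutely for $|s|\leq R$. We have $a(q)=0$, $a(R)=Q'(x_0)$, $f_x(q)=q$ and, for $|s|<R$,
\begin{equation}\label{kolm}
\partial_xf_x=a(f_x)=af_x',\qquad aa'+2\mu a+2\beta(G(s)-s)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Decomposing at the first branching, as in Lemma 2.2 of \cite{Corre}, gives
\begin{equation}\label{first}
q_k(x)=\mathbf 1_{k=1}e^{-\lambda x}+\int_0^\infty\mathcal K(x,t)\,[s^k]G(f_t(s))\dd t,
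\end{equation}
where $\mathcal K(x,t)=\frac{2\beta}\kappa e^{\mu(t-x)-\kappa(x\vee t)}\sinh(\kappa(x\wedge t))$. The coefficient $[s^k]G(f_t(s))$ lies in $[0,1]$, so we may differentiate under the integral. The derivative $\partial_x\log\mathcal K$ equals $-\lambda$ for $t<x$ and $\kappa\coth(\kappa x)-\mu$ for $t>x$. This proves \eqref{harnack}. At $x=0$ we get
\[
a_k=-\lambda\mathbf 1_{k=1}+2\beta\int_0^\infty e^{-(\kappa-\mu)t}\,[s^k]G(f_t(s))\dd t .
\]
The lower bounds follow from $[s^k]G(f_t(s))\geq p_kq_1(t)^k\geq p_ke^{-k\lambda t}$.

For $q<s<R$ we have $G(f_t(s))\leq G(s)<\infty$. We may therefore sum \eqref{first} against $s^k$ before differentiating, and \eqref{flow} gives $a(s)=Q'(Q^{-1}(s))<0$. Only $a_1$ can be negative, so $\sum|a_k|R^k<\infty$. Letting $s$ tend to $q$ and to $R$ gives the stated values. Finally, \eqref{kolm} holds on $(q,R)$ by \eqref{kpp} and \eqref{flow}, and extends analytically. Termwise differentiation in $x$ is justified by \eqref{harnack}.
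\end{proof}

We work with the variable $z=(s/R)^\delta$ and put $\tau=q/R\in[0,1)$. If $\delta\geq2$, then $p_0=0$ and $\tau=0$. For a sequence $y$ whose generating function has radius of convergence at least one, set
\[
(Dy)_n=ny_n,\qquad(\nabla y)_n=y_n-\tau y_{n+1},\qquad(Ty)_n=\sum_{j\geq0}\tau^jy_{n+j}.
\]
The operators $\nabla$ and $T$ are inverse to each other. If $y$ is long-tailed, then $\nabla y\sim(1-\tau)y$ and $Ty\sim y/(1-\tau)$. Exchanging sums shows that
\begin{equation}\label{Tconv}
T(\varphi*y)_n=\sum_{k<n}(T\varphi)_{n-k}\,y_k+(T\varphi)_0(Ty)_n .
\end{equation}

If $F=\sum F_ks^k$ is one of $a$, $G$ and $\partial_xf_x$, then $(F(s)-F(q))/(s-q)$ is a power series in $z$. Its coefficients are obtained by applying $T$ to $(F_NR^{\delta n})_n$. We can thus define
\begin{gather*}
A(z)=\frac{-a(s)}{s-q},\qquad U(z)=\frac1{A(z)},\qquad B(z)=2\beta\,\frac{G(s)-q}{s-q},\\
H_x(z)=\frac{-\partial_xf_x(s)}{s-q},\qquad M_x(z)=f_x'(s).
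\end{gather*}
Call $u,b,h,m$ the coefficient sequences of $U,B,H_x,M_x$. Then
\begin{equation}\label{values}
b=2\beta TP,\qquad m_n=m_n(x)=Nq_N(x)R^{\delta n},\qquad H_x(1)=\frac{|Q'(x_0+x)|}{R-q}.
\end{equation}

By Lemma \ref{gen}, the non-constant coefficients of $A$ are non-positive, and $A(1)=|Q'(x_0)|/(R-q)\geq0$. Hence $u_0>0$ and
\[
A(z)=\frac{1-C(z)}{u_0},\qquad C(z)=\sum_{n\geq1}c_nz^n,\qquad c_n\geq\varpi_n/K .
\]
We have $C(1)\leq1$, with equality exactly when $\mu\leq\mu_c$. The support of $c$ has greatest common divisor one: this follows from the definition of $\delta$ if $p_0=0$, and from $c_1>0$ if $p_0>0$. So $u/u_0$ is an aperiodic renewal sequence. In particular, $u$ is bounded and eventually positive, and $u_0u_{k+l}\geq u_ku_l$.

\begin{lemma}
We have $m=h*u$ and
\begin{equation}\label{ineq}
m\leq\lambda u,\qquad|h_n|\leq\frac{K\,(Tm)_n}{n+1},\qquad m_0\varpi\leq\varpi*m\leq Km .
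\end{equation}
Moreover,
\begin{equation}\label{ode}
\delta(z-\tau)U'=(B-2\beta)U^3-2\mu U^2+U .
\end{equation}
Consequently, for each integer $r\geq1$,
\begin{align}
\tfrac\delta r(\nabla Du^{*r})_n&=(b*u^{*(r+2)})_n+O\big(u_n^{*(r+2)}\big),\label{rec1}\\
\tfrac\delta r(\nabla^2Du^{*r})_n&=2\beta(P*u^{*(r+2)})_n+O\big(u_n^{*(r+2)}+u_{n+1}^{*(r+2)}\big).\label{rec2}
\end{align}
\end{lemma}

\begin{proof}
The identity $\partial_xf_x=af_x'$ reads $M_x=H_xU$. Integrating it over $x>0$, for $q<s<R$, gives $\int_0^\infty m_n(t)\dd t=u_n$. By \eqref{harnack}, $m_n(t)\geq e^{-\lambda(t-x)}m_n(x)$ for $t\geq x$, whence $m\leq\lambda u$. The bound on $h$ is immediate from \eqref{harnack}. Taking the coefficient of $s^N$ in $\partial_xf_x=af_x'$ and dropping the non-negative term in $a_0$ yields
\[
\sum_{j=1}^na_{\delta j+1}R^{\delta j}m_{n-j}\leq|a_1|m_n+R^{\delta n}q_N'(x)\leq Km_n .
\]
This completes \eqref{ineq}.

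To get \eqref{ode}, substitute $a=-(s-q)/U$ in the second equation of \eqref{kolm} and use $(s-q)\frac{\mathrm d}{\mathrm ds}=\delta(z-\tau)\frac{\mathrm d}{\mathrm dz}$. Multiplying by $U^{r-1}$ and using $u_0u^{*r}\leq u^{*(r+1)}$ gives \eqref{rec1}. Then \eqref{rec2} follows from $\nabla(b*y)_n=2\beta(P*y)_n-\tau b_0y_{n+1}$.
\end{proof}

Both $m$ and $u$ satisfy $\sum y_n/(n+1)<\infty$. For $m$ this is because $f_x(R)<\infty$. For $u$ it is because $\int_s^R\mathrm dt/|a(t)|=Q^{-1}(s)-x_0<\infty$ for $q<s<R$. Call a long-tailed sequence $y$ with this summability property \emph{tame} if it is regularly varying or satisfies $y*y=O(y)$. Tameness is preserved by asymptotic equivalence.

\begin{proposition}\label{transfer}
If $u$ is tame, or if $m(x)$ is tame for some $x>0$, then $m(x)\sim H_x(1)\,u$ for every $x>0$.
\end{proposition}

\begin{proof}
We first observe that, for tame $y$,
\begin{equation}\label{tame}
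\varphi_k=O(y_k/k)\quad\Longrightarrow\quad(\varphi*y)_n/y_n\to\sum_k\varphi_k .
\end{equation}
If $y*y=O(y)$, the terms $k>J$ of $\sum_k\varphi_ky_{n-k}/y_n$ contribute $O(1/J)$. If $y$ is regularly varying, dominated convergence applies to the terms $k\leq n/2$. The others contribute $O(n^{-1}\sum_{k\leq n}y_k)$, which tends to zero by Kronecker's lemma.

If $u$ is tame, then $h_k=O(u_k/k)$ by \eqref{ineq}, and \eqref{tame} gives the result.

Suppose that $m=m(x)$ is tame, so that $h_k=O(m_k/k)$. Regard $A$ for a moment as a function of $s$. Integrating $\partial_xf_x=-(f_x-q)A(f_x)$ gives
\[
H_x=A(f_x(s))\exp\Big(-\int_0^xA(f_t(s))\dd t\Big),\qquad|s|\leq R .
\]
Now $|f_x(s)|\leq Q(x_0+x)<R$, and $A$ is bounded and has no zero in the open disc. So $H_x$ has no zero for $|z|\leq1$. By Wiener's lemma, $1/H_x$ has summable coefficients. Given $\eps\in(0,1/2)$, we can therefore choose a polynomial $\Pi$ such that the coefficients $\varphi$ of $1-\Pi H_x$ satisfy $\sum|\varphi_k|<\eps$. They are $O(m_k/k)$, and
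\[
u=\Pi*m+\varphi*u .
\]
Let $\hat m$ be $m$ with its finitely many zeros replaced by ones. By \eqref{tame}, for large $n$,
\[
u_n/\hat m_n\leq K+2\eps\max_{k\leq n}u_k/\hat m_k .
\]
So $u/\hat m$ is bounded. The same identity now gives $\limsup|u_n/m_n-\Pi(1)|\leq\eps\sup(u/\hat m)$, while $|\Pi(1)H_x(1)-1|<\eps$. Letting $\eps\downarrow0$, we find $u\sim m/H_x(1)$. Hence $u$ is tame, and the first case applies.
\end{proof}

\section{Case $\mu\leq\mu_c$ and $G(R)<\infty$}

We begin with two facts that only require $\mu\leq\mu_c$. Put $V(t)=U(e^{-1/t})$, which tends to infinity. Since $R>1$,
\[
\eta:=B(1)-2\beta=\frac{2\beta(G(R)-R)}{R-q}\in(0,\infty].
\]
Hence \eqref{ode}, together with $(A^2)'=-2U'/U^3$ and $A(1)=0$, gives as $z\uparrow1$
\begin{equation}\label{real}
\delta(1-\tau)U'\sim(B-2\beta)U^3,\qquad A(z)^2\sim\frac2{\delta(1-\tau)}\int_z^1(B(t)-2\beta)\dd t .
\end{equation}
The second fact is that high convolution powers of $u$ need no local hypothesis. Standard results on regular variation are taken from Chapter 1 of \cite{BGT}.

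\begin{lemma}\label{high}
Let $\mu\leq\mu_c$ and suppose that $V$ is regularly varying with index $\nu\in(0,1/2]$. For every integer $r>1/\nu$,
\[
u_n^{*r}\sim\frac{V(n)^r}{n\,\Gamma(r\nu)} .
\]
\end{lemma}

\begin{proof}
Since $u_0A(z)=\sum c_k(1-z^k)$, the function $\xi\mapsto\exp(-V(t)A(e^{-\xi/t}))$ is the Laplace transform of a compound Poisson law. As $t\to\infty$ it tends to $\exp(-\xi^\nu)$ for $\xi>0$. By the continuity theorem these laws converge weakly. So their transforms converge locally uniformly on $\operatorname{Re}\xi\geq0$, and so do the continuous logarithms vanishing at $0$:
\begin{equation}\label{stable}
V(t)A(e^{-\xi/t})\to\xi^\nu,\qquad\operatorname{Re}\xi\geq0 .
\end{equation}
Taking $\xi=\pm\ii$, and using aperiodicity away from $\theta=0$, we get
\[
\operatorname{Re}A(e^{-\ii\theta})\geq A(e^{-|\theta|})/K,\qquad|\theta|\leq\pi .
\]
For $0\leq\rho\leq1$ we have $1-\rho\cos\theta\geq\max\{1-\rho,(1-\cos\theta)/2\}$. Apply this to each term of $\operatorname{Re}A$ and fix $\nu'\in(1/r,\nu)$. By Potter's bounds, for $0<|t|\leq\pi n$,
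\[
|U(e^{-(1+\ii t)/n})|\leq K\min\{V(n),V(n/|t|)\}\leq KV(n)(1+|t|)^{-\nu'} .
\]
Cauchy's formula, \eqref{stable} and dominated convergence now give
\[
\frac{nu_n^{*r}}{V(n)^r}=\int_{-\pi n}^{\pi n}\frac{U(e^{-(1+\ii t)/n})^r}{V(n)^r}\,e^{1+\ii t}\frac{\mathrm dt}{2\pi}\longrightarrow\int_{\mathbb R}\frac{e^{1+\ii t}}{(1+\ii t)^{r\nu}}\frac{\mathrm dt}{2\pi}=\frac1{\Gamma(r\nu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mu\leq\mu_c$ and $G(R)<\infty$. By \eqref{real},
\[
V(n)^2\sim\frac{\delta(1-\tau)n}{2\eta}=\frac{\delta(R-q)^2\,n}{4\beta R(G(R)-R)} .
\]
Lemma \ref{high} gives $u_n^{*3}\sim2V(n)^3/(n\sqrt\pi)$, which is of order $\sqrt n$. As $b$ is summable, dominated convergence yields $b*u^{*3}\sim B(1)u^{*3}$.

By the renewal theorem $u_n$ converges. Its limit is zero, because $\sum_{k\leq n}u_k\leq eV(n)=O(\sqrt n)$. It follows that $u_n^{*2}\leq2eV(n)\max_{k\geq n/2}u_k=o(\sqrt n)$. Taking coefficients in \eqref{ode}, we find
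\[
\delta(\nabla Du)_n\sim\eta\,u_n^{*3}\sim\delta(1-\tau)V(n)/\sqrt\pi .
\]
Applying $T$ gives $u_n\sim V(n)/(n\sqrt\pi)$. Proposition \ref{transfer} and \eqref{values} turn this into \eqref{corre}.

Conversely, suppose that the limit in the theorem exists in $(0,\infty)$. Then $M_x(z)$ is of order $(1-z)^{-1/2}$, so $A=H_x/M_x$ is of order $(1-z)^{1/2}$. Thus $A(1)=0$, that is, $\mu\leq\mu_c$. Then \eqref{real} forces $B(1)<\infty$, that is, $G(R)<\infty$.
\end{proof}

\section{Case $\mu=\mu_c$ and $G(R)=\infty$}

Put $\mathcal P(t)=\sum P_ke^{-k/t}$ and $\gamma=\delta(1-\tau)^2/(2\beta)$. Since $G(R)=\infty$, we have $\mathcal P(t)\sim g(\delta t)/R$ and $B(e^{-1/t})\sim2\beta\mathcal P(t)/(1-\tau)$. So \eqref{real} becomes
\begin{equation}\label{real2}
\gamma t^2V'(t)\sim\mathcal P(t)V(t)^3,\qquad V(t)\sim\frac{R-q}{2\sqrt{\beta I(\delta t)}}=o(\sqrt t).
\end{equation}

Write $\bar y_n=\sum_{k\leq n}y_k$. For $y\geq0$, Karamata's Tauberian theorem says that the transform $\sum y_ke^{-k/n}$ is regularly varying with index $\rho\geq0$ if and only if $\bar y_n$ is, and then their ratio tends to $\Gamma(1+\rho)$. We also use the following standard formula. If $y,y'\geq0$ are regularly varying with indices $\rho-1,\rho'-1$ and have divergent sums, then
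\begin{equation}\label{rvconv}
(y*y')_n\sim\frac{\Gamma(1+\rho)\Gamma(1+\rho')}{\Gamma(1+\rho+\rho')}\,\big(y_n\bar y'_n+y'_n\bar y_n\big).
\end{equation}
To see it, cut the sum at $\eps n$ and $(1-\eps)n$, and use uniform convergence and $ny_n/\bar y_n\to\rho$. The middle part gives a Beta integral if $\rho\rho'>0$ and is negligible otherwise.

Assume (i). Then $0\leq\alpha\leq1$, because $g$ increases and $I$ is finite. Put $\nu=(1-\alpha)/2$. By \eqref{real2}, $V$ and $V'$ are regularly varying with indices $\nu$ and $\nu-1$. Define
\[
v_0=1,\qquad v_n=V'(n)/\Gamma(1+\nu)\quad(n\geq1).
\]
The transform of $v$ is equivalent to $V$. By \eqref{rvconv} and \eqref{real2},
\begin{equation}\label{vpow}
v_n^{*r}\sim\frac{(V^r)'(n)}{\Gamma(1+r\nu)},\qquad v_n^{*(r+2)}=o(nv_n^{*r}),
\end{equation}
and $w$ is equivalent to a positive multiple of $v^{*3}$. We shall show that $u\sim v$ exactly when (ii) holds.

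\begin{lemma}\label{cond}
Assume (i). Then (ii) is equivalent to
\begin{equation}\label{C1}
P*v^{*3}\sim\gamma Dv\qquad\text{and}\qquad P_n=o(nv_n),
\end{equation}
and also to \eqref{diag} if $\alpha<1$. It implies
\begin{equation}\label{Cr}
P*v^{*(r+2)}\sim\frac\gamma r\,Dv^{*r}\qquad\text{for every }r\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $y\geq0$, that $P*y$ is long-tailed and that $P=o(P*y)$. Then replacing $y$ by an equivalent sequence does not change the asymptotics of $P*y$. Hence \eqref{C1} implies (ii).

Conversely, under (ii) the sequence $P*v^{*3}$ is regularly varying and $P=o(P*v^{*3})$. By \eqref{real2}, the transforms of $P*v^{*3}$ and $\gamma Dv$ are both equivalent to $\gamma t^2V'(t)$, which has index $1+\nu>0$. So these two sequences have equivalent partial sums of positive index. Being regularly varying, they are equivalent.

To obtain \eqref{Cr}, convolve \eqref{C1} with $v^{*(r-1)}$ and use $Dv^{*r}=r\,(Dv)*v^{*(r-1)}$.

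Now let $\alpha<1$. Karamata's theorem gives
\begin{equation}\label{kar}
\sum_{k\leq tn}P_k\sim\frac{t^\alpha\,\mathcal P(n)}{\Gamma(1+\alpha)},\qquad t>0 .
\end{equation}
Therefore
\[
\frac1{\mathcal P(n)v_n^{*3}}\sum_{\eps n<j\leq n}P_{n-j}v_j^{*3}\longrightarrow\int_{[0,1-\eps]}(1-t)^{3\nu-1}\frac{\mathrm d(t^\alpha)}{\Gamma(1+\alpha)},
\]
where $\mathrm d(t^0)$ is the Dirac mass at $0$. As $\eps\downarrow0$ the integral tends to $\Gamma(3\nu)/\Gamma(1+\nu)$. By \eqref{real2} and \eqref{vpow}, this constant times $\mathcal P(n)v_n^{*3}$ is equivalent to $\gamma nv_n$. So the first half of \eqref{C1} holds exactly when the terms $j\leq\eps n$ are negligible, as $n\to\infty$ and then $\eps\downarrow0$. This is \eqref{diag}. The term $j=1$ of \eqref{diag} gives the second half of \eqref{C1}.
\end{proof}

Lemma \ref{high} says nothing when $\nu=0$. Its substitute is proved in the appendix.

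\begin{lemma}\label{endpoint}
If (i) holds with $\alpha=1$ and \eqref{C1} holds, then $u^{*3}\sim v^{*3}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (i) and (ii). By Lemma \ref{high} or Lemma \ref{endpoint}, $u^{*(r+2)}\sim v^{*(r+2)}$ for some odd $r\geq1$. Since $P_n=o(nv_n^{*r})$, we may replace $v^{*(r+2)}$ by $u^{*(r+2)}$ in \eqref{Cr}. Then \eqref{rec2} and \eqref{vpow} give
\[
\nabla^2Du^{*r}\sim(1-\tau)^2Dv^{*r}.
\]
Applying $T^2$ yields $u^{*r}\sim v^{*r}$, and by downward induction $u\sim v$. Proposition \ref{transfer} now gives
\[
R^Nq_N(x)\sim\frac{R\,|Q'(x_0+x)|}{(R-q)N}\;\frac{V'(n)}{\Gamma(1+\nu)} .
\]
This is regularly varying, and it is \eqref{crit} by \eqref{real2}.

Conversely, suppose that $R^Nq_N(x)$ is regularly varying. By Proposition \ref{transfer} so is $u$. Its sum diverges, so its index is $\nu-1$ for some $\nu\geq0$. Karamata's theorem shows that $V$ is regularly varying with index $\nu$ and that
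\[
t^2V'(t)=\sum_kku_ke^{-k/t}\sim\Gamma(1+\nu)\,t^2u_{\lfloor t\rfloor}.
\]
By \eqref{real2}, condition (i) holds with $\alpha=1-2\nu$, and $u\sim v$. Then $u^{*3}\sim v^{*3}$ by \eqref{rvconv}, and \eqref{rec2} gives $P*u^{*3}\sim\gamma Dv$.

For fixed $J$, the renewal equation gives
\[
c_nu_0\leq u_n-\sum_{k\leq J}c_ku_{n-k}=\Big(\sum_{k>J}c_k+o(1)\Big)u_n .
\]
Hence $P_n\leq Knc_n=o(nv_n)$. This proves \eqref{C1}, and so (ii).

It remains to check the two sufficient conditions. The index of $w$ is $(1-3\alpha)/2$. If $\alpha<1/3$, then
\begin{equation}\label{incr}
\max_{j\leq n}w_j=O(w_n).
\end{equation}
By \eqref{incr} and \eqref{kar}, the upper limit in \eqref{diag} is at most $K(1-(1-\eps)^\alpha)$, which tends to zero with $\eps$. If $P$ is regularly varying, then (i) follows from Karamata's theorem and (ii) from \eqref{rvconv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
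Here $g(t)\sim C_0(t/R)^\alpha$ and $I(t)\sim Rg(t)/((1-\alpha)t)$. So $w_n\sim Kn^{(1-3\alpha)/2}$. Thus \eqref{incr}, and with it \eqref{diag}, holds for $\alpha\leq1/3$. Formula \eqref{crit} then becomes \eqref{power}.

For $1/3<\alpha<1$, take $p_0=0$ and, for $n\geq1$, take $p_{n+1}$ proportional to
\[
2^{-n}\big(n^{\alpha-1}+n^{1/3}\mathbf 1_{n\in\{1,2,4,8,\dots\}}\big).
\]
The second term contributes $O((2-s)^{-1/3})$ to $G$. So $G(s)\sim C_0(2-s)^{-\alpha}$, and $\mu_c$ is finite. At $\mu=\mu_c$, \eqref{ineq} gives $R^Nq_N(x)\geq n^{-5/3}/K$ along the powers of two. It remains to note that $5/3<(3+\alpha)/2$.
\end{proof}

\section{Case $\mu>\mu_c$}

Now $C(1)<1$, so $u$, $m$ and $\varpi$ are summable. For a summable long-tailed $y$, put
\[
S_J(n)=\frac1{y_n}\sum_{J<k<n-J}y_ky_{n-k}.
\]
Then $y$ is subexponential if and only if $\lim_J\limsup_nS_J(n)=0$. In particular, this property is preserved by asymptotic equivalence. If $\varphi=O(y)$ and $Y_n\sim ny_n$, then for fixed $J$,
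\begin{equation}\label{split}
\frac{(Y*\varphi)_n}{Y_n}=\sum_{k\leq J}\varphi_k+\frac1{Y_n}\sum_{J<k<n-J}\varphi_kY_{n-k}+o(1).
\end{equation}
The middle term is $O(S_J(n))$, uniformly in large $J$. So for subexponential $y$ the left side tends to $\sum\varphi_k$. We need one special case of Theorem 1 of \cite{CNW}.

\begin{thmW}
If $y$ is subexponential and $\sum y_k<1$, then $\sum_{j\geq0}y_n^{*j}\sim(1-\sum y_k)^{-2}\,y_n$.
\end{thmW}

The next result requires only an upper bound on the offspring law. It applies, for instance, to laws carried by the even integers.

\begin{proposition}\label{dom}
Let $\mu>\mu_c$ and $\varpi=O(y)$ with $y$ subexponential. Then $u=O(y)$ and
\[
N^2q_N(x)=\sum_{k\geq2}p_k\Lambda_{N-k}(x)+O(y_nR^{-N}),
\]
where $\sum_{j\in\mathbb Z}\Lambda_j(x)s^j=2\beta s^2f_x'(s)/a(s)^2$ for $q<|s|<R$.
\end{proposition}

\begin{proof}
We may assume that $y$ is everywhere positive. Fix $t\in(\tau,1)$ and write $\varphi^\circ_n=\sum_jt^j\varphi_{n+j}$. For non-negative sequences,
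\[
(T\varphi)^\circ\leq K\varphi^\circ,\qquad(\varphi*\varphi')^\circ\leq\varphi^\circ*(\varphi')^\circ .
\]
The second inequality holds because any pair of indices with sum at least $n$ dominates a pair with sum $n$.

Let $Y_k=(k+1)y_k$, so that $b\leq KY$ and $Y^\circ\leq KY$. By \eqref{rec1}, $Du\leq KT(Y*u^{*3})$. The summable sequence $\rho=u^\circ$ therefore satisfies $D\rho\leq K_1Y*\rho^{*3}$ for some constant $K_1$. For any $J\geq1$ this implies
\[
\rho\leq\Phi(\rho):=\rho'+\xi*\rho^{*3},\qquad\rho'=\rho\mathbf 1_{[0,J)},\quad\xi_k=K_1y_k\min\Big\{2,\frac{k+1}J\Big\},
\]
where $\rho'$ and $\xi$ are regarded as fixed. Choose $J$ so large that $\|\xi\|_1\|\rho\|_1^2<1/12$. Then $\Phi$ is an increasing contraction of the set of non-negative sequences of $\ell^1$ norm at most $2\|\rho\|_1$. So $\rho$ lies below its fixed point, which is
\[
\rho'*\sum_{j\geq0}\frac1{2j+1}\binom{3j}j(\xi*\rho'*\rho')^{*j}\ \leq\ \rho'*\sum_{j\geq0}(7\xi*\rho'*\rho')^{*j}.
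\]
As $\rho'$ has finite support, $7\xi*\rho'*\rho'$ is equivalent to a multiple of $y$. Its mass is less than one. The theorem above gives $u\leq\rho=O(y)$.

It follows that $u^{*3}$, $m$ and $Dh$ are $O(y)$. By \eqref{rec2}, $\delta Du=2\beta T^2(P*u^{*3})+O(y)$. Insert this into $Dm=h*Du+(Dh)*u$ and use \eqref{Tconv} twice. We obtain
\begin{equation}\label{expan}
Nm_n=2\beta\,T^2(P*m*u^{*2})_n+O(y_n).
\end{equation}
This is the stated formula, because $s^2f_x'/a^2=(1-\tau/z)^{-2}M_xU^2$ and multiplication by $(1-\tau/z)^{-1}$ acts as $T$ on coefficients of non-negative index.
\end{proof}

The following lemma, proved in the appendix, is the reason why (b) needs no assumption on the ratios $p_{N+\delta}/p_N$.

\begin{lemma}\label{longtail}
Under (b), both limits are positive, $\varpi$ is long-tailed and $\varpi*\varpi=O(\varpi)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume (a). By \eqref{expan} and \eqref{split} with $y=\varpi$,
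\[
Nm_n\sim\frac{2\beta}{(1-\tau)^2}\,H_x(1)U(1)^3P_n .
\]
Since $U(1)=(R-q)/|Q'(x_0)|$, this is \eqref{super}. It implies (b) and (c).

Assume (c). By Proposition \ref{transfer}, $u$ is subexponential. As $c\leq u/u_0$, the coefficients of $A$, $A^2$ and $A^3$ are $O(u_n)$. Rewrite \eqref{ode} as
\[
B=\delta(z-\tau)U'A^3+2\beta+2\mu A-A^2 .
\]
By \eqref{split}, $b_n\sim\delta(1-\tau)A(1)^3nu_n$. Since $2\beta P=\nabla b$, the sequence $\varpi$ is equivalent to a positive multiple of $u$. This gives (a).

Assume (b). By Lemma \ref{longtail} and Proposition \ref{transfer}, $u$ is equivalent to a positive multiple of $\varpi$. Also $u^{*3}/\varpi$ eventually lies between two positive constants. By \eqref{rec2}, $(P*u^{*3})_n/P_n$ converges. Take $y=\varpi$, $Y=P$ and $\varphi=u^{*3}$ in \eqref{split}. The middle term then converges as $n\to\infty$. By the symmetry $k\leftrightarrow n-k$, it lies between two positive multiples of $S_J(n)$. Hence, for large $J$,
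\begin{equation}\label{supinf}
\limsup_nS_J(n)\leq K\liminf_nS_J(n),
\end{equation}
with $K$ independent of $J$.

We bound the lower limit by a variant of an argument of Rudin \cite{Rudin}. Put $\eps_J=\sum_{k>J}\varpi_k$, and for large $l$ choose $t_l>1$ with $\sum_{J<k\leq l}\varpi_kt_l^k=2\eps_J$. Then $t_l\to1$, because $\varpi$ is long-tailed. If $S_J(n)\geq\theta\geq0$ for all $n\geq n_1$, where $n_1>J$, then as $l\to\infty$,
\[
4\eps_J^2\geq\sum_{n_1\leq n\leq l}S_J(n)\varpi_nt_l^n\geq\theta\Big(2\eps_J-\sum_{J<n<n_1}\varpi_nt_l^n\Big)\geq\theta(\eps_J-o(1)).
\]
So $\liminf_nS_J(n)\leq4\eps_J$. Since $\eps_J\to0$, \eqref{supinf} gives (a).

The last assertion of the theorem follows because $m$ and $\varpi$ are summable, and summable regularly varying sequences are subexponential.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{endpoint}}

Here $V(n)$ and $nv_n$ are slowly varying, $nv_n=o(V(n))$ and $v_n^{*r}\sim rV(n)^{r-1}v_n$. By Karamata's theorem, the partial sums of $u^{*r}$ and of $v^{*r}$ are equivalent to $V(n)^r$.

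\medskip\noindent\emph{Step 1: a recursion.} Put $d_0=0$ and $d_n=(Tb)_n/\delta$ for $n\geq1$. By \eqref{C1}, $d_n=o(nv_n)$. We claim that for every $r\geq1$,
\begin{equation}\label{recur}
v_n^{*r}\sim\frac rn(d*v^{*(r+2)})_n,\qquad u_n^{*r}\sim\frac rn(d*u^{*(r+2)})_n .
\end{equation}
The first relation follows from \eqref{Cr}, \eqref{Tconv} and \eqref{vpow}. Applying $T$ to \eqref{rec1} and using \eqref{Tconv} gives
\[
\tfrac nru_n^{*r}=(d*u^{*(r+2)})_n+O\big((Tu^{*(r+2)})_n\big).
\]
So it suffices to prove that $(Tu^{*(r+2)})_n=o(nu_n^{*r})$.

Karamata's theorem gives $\sum_{k\leq n}ku_k\sim n^2v_n$, which has index one. For large $n$, some $k\in(n/4,n/2]$ therefore has $u_k\geq u_0n^{-2}$, and then $u_n\geq n^{-2}u_{n-k}$. Iterating $O(\log n)$ times, we get
\begin{equation}\label{crude}
u_n\geq\exp(-K\log^2n)\qquad\text{for large }n .
\end{equation}

Next, compare the expansions $u^{*r}=u_0^r\sum_j\binom{j+r-1}{r-1}c^{*j}$ for $r+2$ and for $r$. For $j\leq n^{1/5}$ the ratio of the weights is $O(n^{2/5})$. The other terms are $o(u_n)$ in total, by \eqref{crude} and
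\[
c_n^{*j}\leq e\,C(e^{-1/n})^j\leq\exp(1-ju_0/V(n)).
\]
Hence $u_n^{*(r+2)}\leq\sqrt n\,u_n^{*r}$ for large $n$. Inserting this in \eqref{rec1} gives $\tau u_{n+1}^{*r}\leq(1+Kn^{-1/2})u_n^{*r}$. So $\tau^ju_{n+j}^{*r}\leq2u_n^{*r}$ for $j\leq n^{1/4}$ and large $n$. These values of $j$ contribute $O(n^{3/4}u_n^{*r})$ to $(Tu^{*(r+2)})_n$. The remaining ones contribute $O(n^{r+1}\tau^{n^{1/4}})$, which is $o(u_n)$ by \eqref{crude}. This proves \eqref{recur}.

\medskip\noindent\emph{Step 2: the lower bound.} Fix an integer $n_1$ and, for $\theta\in(0,1]$, put
\[
\omega=v^{*3}\mathbf 1_{[n_1,\infty)},\qquad\rho=u^{*3}-\theta\omega,\qquad\chi=(2u^{*3}-\theta\omega)*u .
\]
Then
\begin{equation}\label{seven}
u^{*7}=\theta\,\omega*\chi+\rho*\rho*u .
\end{equation}
We have $(d*\omega)_n\sim nv_n$, and $\bar\chi_n=(2-\theta+o(1))V(n)^4$ uniformly in $\theta$.

If $\rho_k\geq0$ for all $k<n$, then $\chi$ and $\rho*\rho*u$ are also non-negative below $n$. Since $d_0=0$, it follows that
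\begin{equation}\label{main}
(d*u^{*7})_n\geq\theta\sum_{k\leq n/2}\chi_k(d*\omega)_{n-k}=\theta(2-\theta+o(1))\,nv_nV(n)^4 .
\end{equation}
Combining this with \eqref{recur} and $d_n=o(nv_n)$, we find a sequence $\eps_n\to0$, independent of $\theta$ and of $\theta'>0$, such that
\begin{align}
u_k^{*3}\geq\theta v_k^{*3}\ \text{ for }n_1\leq k<n\quad&\Longrightarrow\quad u_n^{*5}\geq\theta(2-\theta-\eps_n)v_n^{*5},\label{L1}\\
u_k^{*5}\geq\theta'v_k^{*5}\ \text{ for }n_1\leq k<n\quad&\Longrightarrow\quad u_n^{*3}\geq\theta'(1-\eps_n)v_n^{*3}.\label{L2}
\end{align}

Choose $n_1$ so that $u>0$ on $[n_1,\infty)$, and $n_2\geq n_1$ so that $\eps_n\leq1/4$ for $n>n_2$. Take $\theta\in(0,1/4]$ small enough that
\[
u_k^{*3}\geq\theta v_k^{*3},\qquad u_k^{*5}\geq\tfrac32\theta v_k^{*5}
\]
for $n_1\leq k\leq n_2$. By \eqref{L1} and \eqref{L2}, both inequalities propagate to all $k\geq n_1$. Hence $\theta_*=\liminf u_n^{*3}/v_n^{*3}$ is positive.

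For any positive $\theta<\min(\theta_*,1)$, the two implications, used with suitably large $n_1$, give $\theta_*\geq\theta(2-\theta)$. If $\theta_*<1$, letting $\theta\uparrow\theta_*$ yields a contradiction. So $\theta_*\geq1$.

\medskip\noindent\emph{Step 3: the upper bound.} Let $\Theta_n$ be the maximum of $1$ and of the ratios $u_k^{*r}/v_k^{*r}$ for $k<n$ and $r\in\{1,3\}$. Fix $\eps\in(0,1)$ and take $\theta=1-\eps$. By Step 2 we can choose $n_1$ so that $\rho\geq0$. Also $\bar\rho_k\sim\eps V(k)^3$.

In a sum of three indices equal to $k$, one is at least $k/3$. So, uniformly in $n>k$ as $k\to\infty$,
\[
(\rho*\rho*u)_k\leq2\bar\rho_k\bar u_k\max_{[k/3,k]}\rho+\bar\rho_k^{\,2}\max_{[k/3,k]}u\leq(3\eps+o(1))\,\Theta_nv_k^{*7}.
\]
Similarly, $\chi_k\leq2(u^{*3}*u)_k=O(\Theta_nv_n^{*4})$ for $n/2<k<n$. The contribution of these $k$ to $(d*\omega*\chi)_n$ is
\[
O\big(\Theta_nv_n^{*4}\,n^2v_n\big)=o\big(\Theta_n\,nv_nV(n)^4\big).
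\]
The terms $k\leq n/2$ were evaluated in \eqref{main}, and $\theta(2-\theta)\leq1$. Thus \eqref{seven} and \eqref{recur} give $u_n^{*5}/v_n^{*5}\leq1+(3\eps+o(1))\Theta_n$. As $\eps$ is arbitrary,
\[
u_n^{*r}/v_n^{*r}\leq1+o(\Theta_n)
\]
holds for $r=5$. Since $\Theta$ is non-decreasing, \eqref{recur} transmits this bound to $r=3$ and then to $r=1$. So $\Theta_{n+1}\leq\max\{\Theta_n,1+\Theta_n/2\}$ for large $n$, and $\Theta$ is bounded. Therefore $\limsup u_n^{*3}/v_n^{*3}\leq1$.\qed

\subsection{Proof of Lemma \ref{longtail}}

We use the description of positive solutions of convolution equations on $\mathbb Z$.

\begin{thmD}
Let $\psi\geq0$ be a sequence whose support generates the group $\mathbb Z$, and let $\theta>0$. Every non-negative solution of $\sum_k\psi_k\ell(j+k)=\theta\ell(j)$, $j\in\mathbb Z$, is a mixture of exponentials $j\mapsto\xi^j$ with $\xi>0$ and $\sum_k\psi_k\xi^k=\theta$.
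\end{thmD}

Let $x$ and $x+t$, with $t>0$, be the two values in (b), and write $m=m(x)$. Both limits are positive by \eqref{ineq}. So $m(x+t)\sim\theta m$ for some $\theta\in(0,\infty)$. Choose $k_0$ so that $\varpi_k>0$ for $k\geq k_0$. Again by \eqref{ineq},
\begin{equation}\label{supermult}
m_km_l\leq Km_{k+l},\qquad k\geq k_0,\ l\geq0 .
\end{equation}
By Fekete's lemma $m_n^{1/n}$ converges. The limit is one, because $M_x$ has radius of convergence one.

Differentiating $f_{x+t}=f_t\circ f_x$ gives $m(x+t)=\psi*m$, where
\[
\psi_n=R^{\delta n}\sum_{j\geq1}jq_j(t)\,[s^{\delta n}]f_x^{\,j-1}\geq0 .
\]
If $j\geq2$ and $p_j>0$, then $q_j(t)>0$ and $[s^{\delta n}]f_x^{\,j-1}\geq q_1(x)^{j-2}q_{N+1-j}(x)$. So $\psi_n>0$ for large $n$.

We next bound $\psi_n$ from above. Since $q_1(x)[s^{\delta n}]f_x^{\,j-1}\leq[s^N]f_x^{\,j}$, the terms $j\leq\eps n$ contribute at most $\eps\,m_n(x+t)/q_1(x)$. The others contribute at most $\sum_{j>\eps n}jq_j(t)f_x(R)^{j-1}$, which is exponentially small because $f_x(R)<R$. Hence $\psi=o(\varpi)$. Together with $\varpi*m\leq Km$, this shows that
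\begin{equation}\label{harm}
\lim_{J\to\infty}\limsup_{n\to\infty}\Big|\theta-\sum_{k\leq J}\psi_k\frac{m_{n-k}}{m_n}\Big|=0 .
\end{equation}

We have $\theta>\psi_0$. Otherwise $m_{n-k}/m_n\to0$ for some $k\geq1$, contrary to $m_n^{1/n}\to1$. So there is a $J$ such that $m_n\leq K\max_{1\leq k\leq J}m_{n-k}$ for large $n$. Iterating this $k_0+1$ times and applying \eqref{supermult}, we get $m_n\leq K\min(m_{n-1},m_{n+1})$ for large $n$.

Every sequence of indices tending to infinity thus has a subsequence along which $m_{n-j}/m_n\to\ell(j)\in(0,\infty)$ for all $j\in\mathbb Z$. By \eqref{harm}, $\ell$ solves Deny's equation. The equation $\sum\psi_k\xi^k=\theta$ has at most one positive root, so $\ell(j)=\xi^j$ with $\xi$ independent of the subsequence. Hence $m_{n-1}/m_n\to\xi$, and $\xi=1$ because $m_n^{1/n}\to1$. So $m$ and $\varpi$ are long-tailed. Finally, $\varpi*\varpi\leq K\varpi*m=O(\varpi)$ by \eqref{ineq}.\qed

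\begin{thebibliography}{99}
\bibitem{AB} K.~S. Alexander and Q.~Berger. Local limit theorems and renewal theory with no moments. \emph{Electron. J. Probab.} 21, 2016. arXiv:1603.05536.
\bibitem{BBHM} J.~Berestycki, \'E.~Brunet, S.~C. Harris and P.~Mi\l o\'s. Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift. \emph{J. Funct. Anal.} 273, 2017. arXiv:1506.01429.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CD} F.~Caravenna and R.~Doney. Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} 24, 2019. arXiv:1612.07635.
\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.} 26:255--302, 1973.
\bibitem{Corre} P.-A. Corre. Number of particles absorbed in a BBM on the extinction event. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15:167--199, 2018. Statements are numbered as in arXiv:1611.01833.
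\bibitem{Deny} J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel} 4, expos\'e 5, 1959--1960.
\bibitem{GL} A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37:221--234, 1962.
\bibitem{Maillard} P.~Maillard. The number of absorbed individuals in branching Brownian motion with a barrier. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49:428--455, 2013.
\bibitem{Neveu} J.~Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}, pages 223--242. Birkh\"auser, 1988.
\bibitem{Rudin} W.~Rudin. Limits of ratios of tails of measures. \emph{Ann. Probab.} 1:982--994, 1973.
\end{thebibliography}
\end{document}
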